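\documentclass{article}
\usepackage{amsmath,amssymb}

\def\A{{\bf A}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\I{{\bf I}}
\def\SS{{\bf S}}
\def\M{{\bf M}}
\def\HH{{\bf H}}
\def\vv{{\bf v}}
\def\TT{{\mathbb T}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\divg{{\rm div}\,}
\def\eps{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Global Lagrangian well-posedness and the lifespan of boundary layers in the upper convected Maxwell fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time-dependent boundary layer equations for the upper convected Maxwell fluid at high Weissenberg and Reynolds number, in two and three dimensions. In Lagrangian coordinates, we prove global well-posedness for every sufficiently smooth positive semidefinite initial stress whose normal component is positive on the wall and grows at most quadratically. In Eulerian coordinates, we determine the exact lifespan, show that breakdown is possible for every such stress, and find the sharp loss of derivatives in the velocity.
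\end{abstract}

\section{Introduction}

In a Newtonian flow at large Reynolds number, viscosity acts mainly in a thin region next to the walls, where the tangential velocity drops to zero. Prandtl's model for this region is
\begin{equation}\label{prandtl}
u_t+uu_x+vu_y=\nu u_{yy}-P(x,t),\qquad u_x+v_y=0,
\end{equation}
with $u=v=0$ at $y=0$ and a pressure gradient $P$ supplied by the outer flow. Local solutions exist for monotone profiles \cite{Ol1} and for analytic data \cite{SC}, while the linearization at a nonmonotone shear flow can be ill-posed in Sobolev spaces \cite{GD}. Solutions may also terminate. Van Dommelen and Shen \cite{DS} found numerically that the tangential position of the particles stays smooth but develops a stationary point, at which fluid is thrown off the wall; see \cite{DC} for three dimensions. For $\nu=0$, local existence is due to Hong and Hunter \cite{HH}. Collot, Ghoul and Masmoudi \cite{CGM} determined the exact lifespan in that case, and they obtained $C^{k-1}$ solutions from $C^k$ data.

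Renardy and Wang \cite{RW} derived the analogous equations for the upper convected Maxwell fluid when the Weissenberg and Reynolds numbers tend to infinity together. They discovered that the tangential position of a particle obeys a semilinear wave equation, whose coefficient matrix is the initial stress $\C$. Their theorem gives local $H^m$ solutions of the linear part of this equation in two dimensions. It assumes that $C_{22}\ge C_0>0$ throughout the layer, and that $\C^{1/2}$ and its divergence have bounded derivatives up to order $m$. The nonlinear term and the recovery of the normal position are indicated briefly. As far as we know, this has remained the best result for the system; compare the survey \cite{QDW}. Later work concerns different equations. Renardy \cite{Re} treated finite Weissenberg number. Li, Wang, Xie and Zhang \cite{LWXZ} proved local well-posedness for a two-dimensional layer with Newtonian viscosity and an elastic stress of rank one with nonvanishing tangential part.

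We shall prove that the nonlinear Lagrangian problem is well-posed for all time, in two and three dimensions (Theorems 1 and 2). Nothing is assumed about $\C^{1/2}$, and away from the wall $\C$ may degenerate in any manner or vanish. The normal stress need only be positive on the wall and grow at most quadratically. Examples show that positivity cannot be given up at even one point, and that the exponent two is optimal.

One would like the same conclusion in the original variables, but there it is false. We find the exact lifespan of the Eulerian solution and a criterion for its breakdown (Theorem 3), and we show that no initial stress prevents breakdown (Theorem 4). Moreover, the Eulerian velocity can lose one derivative, even under the hypotheses of \cite{RW}. It never loses more for short times, and it loses none if the stress is uniformly positive definite (Theorem 5). Theorem 3 is the elastic counterpart of the lifespan theorem of \cite{CGM}, where the particles obey an ordinary differential equation. We do not prove convergence of the full flow to the boundary layer solution, and we do not treat curved walls in three dimensions.

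Our interior energy estimate is the one Oleinik \cite{Ol2} used for the weakly hyperbolic Cauchy problem. Two further arguments are needed. One recovers normal derivatives at the wall, where Oleinik's inequality can fail. The other is a Morrey estimate, which makes the three-dimensional solution global although the equation may have neither smoothing nor dispersion. Boundedness of the nonlinearity and all its derivatives is not by itself a reason for global regularity, as Tao's examples in high dimensions show \cite{Tao}.

\section{The high Weissenberg number limit and the far field}

Let $d\in\{2,3\}$ and $n=d-1$. We use tangential coordinates $x\in\TT^n=\mathbb R^n/\mathbb Z^n$ and a normal coordinate $y>0$, and we write $\Omega=\TT^n\times(0,\infty)$, $\Gamma=\partial\Omega$. The velocity is $\vv=(u,v)$ with $u\in\mathbb R^n$. A prime denotes the tangential part of a vector or of the gradient. In the variables of \cite{RW}, the upper convected Maxwell model reads
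\begin{gather*}
\vv_t+(\vv\cdot\nabla)\vv={W\over R}\,\divg\SS-\nabla p,\qquad \divg\vv=0,\\
\SS_t+(\vv\cdot\nabla)\SS-(\nabla\vv)\SS-\SS(\nabla\vv)^T+{1\over W}\Big(\SS-{\I\over W^2}\Big)=0.
\end{gather*}
We stretch $y$, $v$ and $S_{jd}$, $j<d$, by the factor $W$, and $S_{dd}$ by $W^2$. Letting $W\to\infty$ with $W/R$ fixed, and normalizing this ratio to one, we formally obtain
\begin{equation}\label{bl}
\begin{gathered}
u_t+(\vv\cdot\nabla)u=(\divg\SS)'-P(x,t),\qquad \divg\vv=0,\\
\SS_t+(\vv\cdot\nabla)\SS-(\nabla\vv)\SS-\SS(\nabla\vv)^T=0,\\
\vv|_\Gamma=0,\qquad u|_{t=0}=u_0,\qquad \SS|_{t=0}=\C.
\end{gathered}
\end{equation}
Throughout, $P$ is a given smooth function on $\TT^n\times[0,\infty)$, and $\C$ is symmetric and positive semidefinite.

In \cite{RW}, the stress is bounded as $y\to\infty$. Matching usually requires more room. An outer stress $b\otimes b$, with $b$ tangent to the wall, has $S_{jd}=O(y)$ and $S_{dd}=O(y^2)$ near the wall, and these relations survive the stretching. The quantity which should be bounded is therefore
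\begin{equation}\label{hat}
\hat\SS=\Lambda^{-1}\SS\Lambda^{-1},\qquad \Lambda={\rm diag}\,(1,\dots,1,1+y).
\end{equation}
We define $\hat\C$ in the same way.

\section{Lagrangian formulation}

Let $(x,y)(\xi,t)$ be the position of the particle which starts at $\xi=(\xi',\xi_d)$. We set $\F=\partial(x,y)/\partial\xi$, $w=x-\xi'$ and $Lw=\nabla\cdot(\C\nabla w)$, where $L$ acts on each component. The following reduction is due to \cite{RW}.

\medskip\noindent{\bf Lemma 1.} Let $(x,y)(\cdot,t)$ be a smooth family of volume preserving diffeomorphisms of $\overline\Omega$, equal to the identity on $\Gamma$ and at $t=0$. Then $\vv=(x_t,y_t)$ and $\SS$ solve (\ref{bl}) if and only if $\SS=\F\C\F^T$ and
\begin{equation}\label{wave}
\begin{gathered}
w_{tt}-Lw=(\divg\C)'-P(\xi'+w,t),\\
w|_\Gamma=0,\qquad w|_{t=0}=0,\qquad w_t|_{t=0}=u_0.
\end{gathered}
\end{equation}

\noindent{\bf Proof:} Since $\F_t=(\nabla\vv)\F$ along particle paths, the constitutive law says that $\F^{-1}\SS\F^{-T}$ is constant along them. As $\det\F=1$, the columns of $\F$ have zero Eulerian divergence. Hence $(\divg\SS)_i=\sum_{k,l}\partial_{\xi_l}(C_{kl}F_{ik})=Lx_i$ for $i<d$, and the momentum equation is $x_{tt}=Lx-P$. \hfill$\Box$

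\medskip
Put $\A=\C^{1/2}$. Smoothness of $\C$ does not carry over to $\A$. For $\C={\rm diag}\,(\sin^2\pi\xi_1+\sin^2\pi\xi_2,1)$ the root is not differentiable, and for $\C={\rm diag}\,(\tanh\xi_2,1)$ it is not even Lipschitz. What remains true is the next lemma, which is classical \cite{Gl,PS,Ol2}. The letter $K$ denotes a constant that may change from line to line.

\medskip\noindent{\bf Lemma 2.} Let $\C\in W^{2,\infty}(\Omega)$ and $h>0$. If $k<d$ or $\xi_d\ge h$, then
\begin{equation}\label{ol}
|\partial_k\A|\le K,\qquad |\partial_k\C:\HH|\le K|\A\HH|
\end{equation}
for every symmetric matrix $\HH$. Here $K$ depends only on $h$ and $\|\C\|_{W^{2,\infty}}$.

\medskip\noindent{\bf Proof:} For a fixed vector $b$, the function $\phi=b\cdot\C b$ is nonnegative. Taylor's formula gives $|\partial_k\phi|\le\phi/s+K|b|^2s$ for $0<s\le h$, and so $|\partial_k\phi|\le K|b|\sqrt\phi$. Suppose $\C>0$, and let $b_i$ be orthonormal eigenvectors of $\A(\xi)$ with eigenvalues $a_i$. Taking $b=b_i\pm b_j$, we find $|b_i\cdot\partial_k\C\,b_j|\le K(a_i+a_j)$. Since $\partial_k\C=\A\,\partial_k\A+\partial_k\A\,\A$, the left side equals $(a_i+a_j)|b_i\cdot\partial_k\A\,b_j|$. This bounds $\partial_k\A$. In general, we apply the bound to $\C+\eps\I$ and let $\eps\to0$. Finally, $\partial_k\C:\HH=2\,{\rm tr}\,(\partial_k\A\,\A\HH)$. \hfill$\Box$

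\section{Global well-posedness of the Lagrangian problem}

Fix $T>0$ and let $Q=\Omega\times(0,T)$. Multi-indices refer to space and time derivatives together. At each time we define
\begin{gather*}
e[g]=|g|^2+|g_t|^2+|\A\nabla g|^2,\\
\tn{g}_m^2=\sum_{|\alpha|\le m}\int_\Omega|\partial^\alpha g|^2,\qquad N_m(g)^2=\sum_{|\alpha|\le m}\int_\Omega e[\partial^\alpha g].
\end{gather*}
By Lemma 2, $\A$ is locally Lipschitz in $\Omega$, so $\A\nabla\partial^\alpha g$ makes sense as a distribution. Let $X_m$ be the space of $g$ with $N_m(g)\in L^\infty(0,T)$. For the coefficients considered below, $g\in X_m$ implies that $g$, $g_t$ and $\C\nabla g$ lie in $L^\infty(0,T;H^m)$.

We shall repeatedly use the identity
\begin{equation}\label{en}
{d\over dt}\int_\Omega\theta\,e[g]=\int_\Omega\theta_t\,e[g]+2\theta\,g_t\cdot(g+g_{tt}-Lg)-2g_t\cdot(\nabla\theta\cdot\C\nabla g).
\end{equation}
Here $\theta$ is a bounded Lipschitz weight, and either $g=0$ on $\Gamma$ or $\theta=0$ near $\Gamma$. For $g\in X_1$ it follows by integration by parts. If $\C$ is uniformly positive definite, it holds as usual for finite energy solutions with $g_{tt}-Lg\in L^2(Q)$.

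We begin with the linear problem
\begin{equation}\label{lin}
w_{tt}-Lw=f,\qquad w|_\Gamma=0,\qquad (w,w_t)|_{t=0}=(w_0,w_1).
\end{equation}
The equation determines $w_j=\partial_t^jw|_{t=0}$ through $w_{j+2}=Lw_j+\partial_t^jf|_{t=0}$. We call the data compatible to order $m$ if $w_0,\dots,w_m$ vanish on $\Gamma$. Such conditions are necessary for regularity, and they are implicit in \cite{RW}.

\medskip\noindent{\bf Theorem 1.} Let $m\ge1$. Assume that $\C\in W^{2,\infty}(\Omega)$, that $\C$ and $\divg\C$ belong to $W^{m,\infty}(\Omega)$, and that $C_{dd}\ge c_0>0$ on $\Gamma$. Let $w_0\in H^{m+1}$, $w_1\in H^m$ and $f\in H^m(Q)$ be compatible to order $m$. Then (\ref{lin}) has a unique solution $w\in X_m$, and
\begin{equation}\label{est}
N_m(w)(t)^2\le K\Big(\|w_0\|_{H^{m+1}}^2+\|w_1\|_{H^m}^2+\tn{f(0)}_{m-1}^2+\int_0^t\tn{f}_m^2\,ds\Big).
\end{equation}
The constant depends only on $m$, $T$, $c_0$ and the stated norms of $\C$.

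\medskip
If $\A$ happens to lie in $W^{m,\infty}$, it follows that $(w_t,\A\nabla w)\in H^m(Q)$, which is the conclusion in \cite{RW}. In the proof, Lemma 2 controls all derivatives in the interior and the tangential ones up to the wall. The others are then recovered from the equation, by differentiating along the conormal.

\medskip\noindent{\bf Proof:}

\noindent{\bf 1. Regularization}

Replace $\C$ by $\C+\eps\I$ and $L$ by $L_\eps=L+\eps\Delta$, where $0<\eps\le1$. The recursion now gives $w_j^\eps=w_j+O(\eps)$ in $H^{m+1-j}$, and the traces of these functions need not vanish. In the manner of \cite{RM}, we add to $w_i$, $i=0,1$, a function $a_i$ such that
$$L_\eps^ka_i=-w^\eps_{2k+i}\quad\hbox{on }\Gamma,\qquad 2k+i\le m.$$
The coefficient of $\partial_d^{2k}$ in $L_\eps^k$ is at least $c_0^k$ on $\Gamma$. If the odd normal derivatives of $a_i$ are set equal to zero, these conditions determine the even ones recursively, with $\partial_d^{2k}a_i=O(\eps)$ in $H^{m+1/2-i-2k}(\Gamma)$. The trace theorem provides such $a_i$, of size $O(\eps)$ in $H^{m+1-i}$.

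The corrected problem is strictly hyperbolic and compatible. Its solution satisfies $\partial_t^jw\in C([0,T];H^{m+1-j})$ for $j\le m+1$. This is the classical result obtained by solving for $\partial_t^jw$, $j\le m$, in the energy space and then using elliptic regularity; see \cite[Section 7.2]{Ev}. In the next two steps $w$ is this solution, $\C$ stands for $\C+\eps\I$, and all constants are independent of $\eps$.

\medskip\noindent{\bf 2. Tangential and interior estimates}

Choose $h$ so that $C_{dd}\ge c_0/2$ in the strip $\Sigma=\{\xi_d\le2h\}$. Let $\chi(\xi_d)\in[0,1]$ be smooth, with $\chi=0$ for $\xi_d\le h$ and $\chi=1$ for $\xi_d\ge2h$. For $|\alpha|\le m$,
\begin{equation}\label{comm}
(\partial_t^2-L)\partial^\alpha w=\partial^\alpha f+\sum_{k=1}^d\alpha_k\,\partial_k\C:\nabla^2\partial^{\alpha-e_k}w+R_\alpha,
\end{equation}
where $|R_\alpha|\le K\sum_{|\beta|\le m}|\partial^\beta w|$. If $\alpha_d=0$ or $\xi_d\ge h$, then (\ref{ol}) bounds the middle term by $K\sum_{|\beta|\le m}|\A\nabla\partial^\beta w|$. We set
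$$E=\tn{w}_m^2+\sum_{|\alpha|\le m,\ \alpha_d=0}\int_\Omega e[\partial^\alpha w]+\sum_{|\alpha|\le m}\int_\Omega\chi\,e[\partial^\alpha w].$$
From (\ref{en}) with $\theta=1$ and $\theta=\chi$ we get
\begin{equation}\label{dE}
dE/dt\le K\big(N_m(w)^2+\tn{f}_m^2\big).
\end{equation}

\noindent{\bf 3. Conormal estimate}

In $\Sigma$, let $c=(C_{dj}/C_{dd})_{j<d}$, $\nu=\partial_d+c\cdot\nabla'$ and $\M=(C_{ij})_{i,j<d}-C_{dd}\,c\otimes c$. Completing the square shows that $\M\ge0$ and
\begin{equation}\label{schur}
|\A\nabla g|^2=C_{dd}|\nu g|^2+|\M^{1/2}\nabla'g|^2,\qquad L=C_{dd}\nu^2+\M:\nabla'^2+L_1,
\end{equation}
with $L_1$ of first order. We claim that
\begin{equation}\label{claim}
\|\nu^j\tau w\|_{L^2(\Sigma)}\le K\big(E^{1/2}+\tn{f}_{m-1}\big),\qquad 1\le j\le m+1,
\end{equation}
whenever $\tau$ is a product of $m+1-j$ of the derivatives $\partial_t,\partial_1,\dots,\partial_n$.

For $j=1$ this follows from (\ref{schur}). For $j\ge2$, we apply $\nu^{j-2}\tau$ to the equation and obtain
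$$C_{dd}\,\nu^j\tau w=\nu^{j-2}\tau w_{tt}-\M:\nu^{j-2}\tau\nabla'^2w+\dots,$$
where the omitted terms contain at most $m$ derivatives of $w$ or $m-1$ of $f$. If $j=2$, the first term on the right occurs in $E$, and the second is at most $K\sum_{l<d}|\M^{1/2}\nabla'\partial_l\tau w|$, which is controlled by $E$. If $j\ge3$, both terms are covered by the case $j-2$. This proves (\ref{claim}).

Since $\partial_d=\nu-c\cdot\nabla'$, a derivative $\partial^\alpha w$ of order $m$ is a combination of terms $g=\nu^j\tau w$ of order $m$ and terms of lower order. For $j=0$, the integral of $e[g]$ occurs in $E$. For $j\ge1$, all first derivatives of $g$ are bounded by (\ref{claim}). Therefore
\begin{equation}\label{NE}
N_m(w)^2\le K\big(E+\tn{f}_{m-1}^2\big).
\end{equation}

\noindent{\bf 4. Passage to the limit}

We have $\tn{f(t)}_{m-1}^2\le\tn{f(0)}_{m-1}^2+2\int_0^t\tn{f}_m^2$, and $E(0)$ is bounded through the recursion for the $w_j$. Thus (\ref{dE}), (\ref{NE}) and Gronwall's inequality give (\ref{est}) for the regularized solutions. Adding $\eps\I$ to $\C$ only increases $N_m$. A weak-$*$ limit as $\eps\to0$ therefore solves (\ref{lin}), satisfies (\ref{est}), and has $\partial_t^jw|_{t=0}=w_j$ for $j\le m$. Uniqueness follows from (\ref{en}) with $\theta=1$. \hfill$\Box$

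\medskip
We turn to (\ref{wave}). Compatibility is defined as before, the time derivatives of the right side at $t=0$ being computed by the chain rule. Local spaces refer to bounded subsets of $\overline\Omega$ and bounded time intervals.

\medskip\noindent{\bf Theorem 2.} Let $d\in\{2,3\}$ and $m\ge2$. Assume that $\C$ and $\divg\C$ belong to $W^{m,\infty}_{\rm loc}$ and that
\begin{equation}\label{hyp}
C_{dd}>0\ \hbox{ on }\Gamma,\qquad C_{dd}\le K_0^2(1+\xi_d)^2\ \hbox{ in }\Omega.
\end{equation}
Let $u_0\in H^m_{\rm loc}$ be compatible to order $m$. Then (\ref{wave}) has a unique solution $w\in X_{m,{\rm loc}}$, which exists for all $t\ge0$. Each local norm of $w$ is bounded in terms of $K_0$, $\min_\Gamma C_{dd}$, finitely many derivatives of $P$, and local norms of $\C$, $\divg\C$ and $u_0$. On bounded sets of compatible data, the map $u_0\mapsto w$ is Lipschitz in these norms.

\medskip
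The difficulty lies in the second derivatives for $d=3$. They require a bound for $\|\nabla w\|_{L^4}^2$, and interpolation between $H^1$ and $H^2$ only gives the power $\|w\|_{H^2}^{3/2}$. We shall reduce the exponent to one. At distances larger than $|\A|$, the waves are slow enough to admit a singular weight in the energy. At smaller distances, the energy gains a derivative in at least one direction. Localization on the scale $|\A|$ is familiar from the work of Fefferman and Phong \cite{FP}.

\medskip\noindent{\bf Proof:}

\noindent{\bf 1. Finite speed of propagation}

Let $z=\log(1+\xi_d)$, so that $|\A\nabla z|\le K_0$. Suppose that two functions in $X_{1,{\rm loc}}$ solve (\ref{wave}) in the slab $|z-z_0|<a$, with the same data there. Their difference $g$ satisfies $|g_{tt}-Lg|\le K|g|$. The weight $\theta=(a-K_0t-|z-z_0|)_+$ has $\theta_t+|\A\nabla\theta|\le0$. By (\ref{en}) and Gronwall's inequality,
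\begin{equation}\label{cone}
g=0\qquad\hbox{for }|z-z_0|<a-K_0t.
\end{equation}
This proves uniqueness. It also allows us to multiply $\C$, $u_0$ and the right side by a cutoff $\psi(\xi_d)$ equal to one on $[0,R]$, and to patch the solutions as $R\to\infty$. It is thus enough to prove the theorem for
\begin{equation}\label{model}
w_{tt}-Lw=f(w):=\psi(\xi_d)\big(q(\xi)-P(\xi'+w,t)\big),
\end{equation}
with the initial and boundary conditions of (\ref{wave}). Here $\psi$ is smooth with bounded support, $q\in W^{m,\infty}$, $u_0\in H^m$ is compatible, and $\C$ satisfies the hypotheses of Theorem 1.

\medskip\noindent{\bf 2. Iteration}

Since $H^k$ is an algebra for $k\ge2$, the formal time derivatives at $t=0$ satisfy $w_j\in H^{m+1-j}$. Extend them to $\TT^n\times\mathbb R$ and put
$$w^0=\sum_{j\le m}{t^j\over j!}\,\phi\big(t\sqrt{1-\Delta}\big)w_j,$$
where $\phi\in C_c^\infty(\mathbb R)$ equals one near zero. Then $\tn{w^0}_{m+1}\le K$. Let $w^{i+1}$ solve (\ref{lin}) with $f=f(w^i)$ and initial data $(0,u_0)$. By induction, every $w^i$ has the initial derivatives $w_0,\dots,w_m$, so each of these problems is compatible. The product estimates below show that $f(w^i)\in H^m(Q)$.

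We use the elementary fact that
\begin{equation}\label{iter}
a_0\le K,\quad a_{i+1}(t)\le K+K\int_0^ta_i\,ds\qquad\hbox{imply}\qquad a_i(t)\le Ke^{Kt}.
\end{equation}
In view of (\ref{est}), the iterates are bounded in $X_m$ if we can show, successively for $k=1,\dots,m$, that
\begin{equation}\label{tame}
\tn{f(w^i)}_k\le K\big(1+N_k(w^i)\big)
\end{equation}
with $K$ independent of $i$. For $k=1$ this is clear. For $k\ge2$ we may assume that $N_{k-1}(w^i)\le K$. Dropping the index $i$, we must estimate in $L^2({\rm supp}\,\psi)$ the products
$$\partial^{\beta_1}w\cdots\partial^{\beta_r}w,\qquad r\ge2,\quad |\beta_1|\ge\dots\ge|\beta_r|\ge1,\quad \sum_l|\beta_l|\le k.$$

Let $k\ge3$. The first factor is bounded in $H^1\subset L^6$ by $\tn{w}_k$. If $r\le3$, the other factors have order at most $k-2$ and are bounded in $H^1$. If $r\ge4$, they have order at most $k-3$ and are bounded in $H^2\subset L^\infty$. In both cases their product is bounded in $L^3$, which gives (\ref{tame}).

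For $k=2$ we have $\|w_t\|_{L^4}\le KN_1(w)\le K$, so it remains to prove
\begin{equation}\label{key}
\|\nabla w^i\|_{L^4({\rm supp}\,\psi)}^2\le K\big(1+\|w^i\|_{H^2}\big).
\end{equation}
For $d=2$ this follows from Ladyzhenskaya's inequality and the bound on $N_1$. In the next two steps, $d=3$.

\medskip\noindent{\bf 3. Weighted estimate}

Let $\delta=|\A|=({\rm tr}\,\C)^{1/2}$, and keep $h$, $\chi$, $\Sigma$ from the proof of Theorem 1. By Lemma 2 and the lower bound for $\delta$ in $\Sigma$, the function $\delta$ is Lipschitz in $\Omega$ and $|\nabla\C|\le K\delta$. Given $\xi^0\in\Omega$ and $s>0$ with $s\ge\delta(\xi^0)$, we set
$$\theta=(s+|\xi-\xi^0|)^{-1},\qquad \cE_i=\sum_{l=1}^3\int_\Omega\theta\,e[\partial_lw^i],$$
where the distance is taken in $\Omega$. Then $\delta\theta\le K$. Consequently $|\A\nabla\theta|\le K\theta$ everywhere, and $\theta\le K$ in $\Sigma$. Moreover, $\theta$ is bounded in $L^{3/2}+L^\infty$, so that $\int\theta|g|^2\le K\|g\|_{H^1}^2$. All these constants are independent of $\xi^0$ and $s$.

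For $w=w^{i+1}$, the function $g=\partial_lw\in X_1$ satisfies
$$g_{tt}-Lg=\partial_lf(w^i)+\partial_l\C:\nabla^2w+(\partial_l\divg\C)\cdot\nabla w.$$
We apply (\ref{en}) with the weight $\chi\theta$. The second term on the right is handled by (\ref{ol}). The first is at most $K(1+|\nabla w^i|)$ and has bounded support. The terms containing $\nabla\chi$, and the part of $\cE_{i+1}$ with weight $(1-\chi)\theta$, are supported in $\Sigma$ and are bounded by $KN_1(w)^2\le K$. Initially $\cE_{i+1}=\int\theta|\nabla u_0|^2\le K$. Hence
$$\cE_{i+1}(t)\le K+K\int_0^t(\cE_{i+1}+\cE_i)\,dt'.$$
Also $\cE_0\le K\tn{w^0}_3^2\le K$. Gronwall's inequality and (\ref{iter}) yield
\begin{equation}\label{wt}
\cE_i\le K\qquad\hbox{for all }i,\ \xi^0,\ s.
\end{equation}

\noindent{\bf 4. Morrey estimate}

Let $g=\nabla w^i$, $\delta_0=\delta(\xi^0)$ and $B_r=\{\xi\in\Omega:|\xi-\xi^0|<r\}$. We claim that
\begin{equation}\label{morrey}
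\int_{B_r}|g|^2\le Kr,\qquad 0<r\le1/4.
\end{equation}
Fix a small $\kappa\in(0,1]$, independent of $\xi^0$. If $r\ge\kappa\delta_0$, the claim follows from (\ref{wt}) with $s=r/\kappa$.

Suppose $r<\kappa\delta_0$, and let $B=B_{2\kappa\delta_0}$. For small $\kappa$, the radius of $B$ is at most $\min(h,1/4)$, we have $\delta\le2\delta_0$ in $B$, and there is an index $j$ with $C_{jj}\ge\delta_0^2/K$ in $B$. Indeed, if $B$ touches $\Gamma$, then $B\subset\Sigma$ and we take $j=3$. Otherwise we choose $j$ with $C_{jj}(\xi^0)\ge\delta_0^2/3$ and use $|\nabla\C|\le K\delta$. In $B$, the vector field $b=\C e_j$ satisfies
$$|b|\le K\delta_0^2,\qquad|\divg b|\le K\delta_0,\qquad|b\cdot\nabla g|\le K\delta_0|\A\nabla g|.$$
Let $\omega\in[0,1]$ equal one in $B_{\kappa\delta_0}$ and vanish outside $B$, with $|\nabla\omega|\le K/\delta_0$. Let $\phi(\xi_j)$ be a primitive of the indicator function of $|\xi_j-\xi_j^0|<r$, with $|\phi|\le2r$ and with $\phi(0)=0$ if $j=3$. Then $b\cdot\nabla\phi=C_{jj}\phi'\ge0$, and integration by parts produces no boundary term:
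\begin{align*}
\delta_0^2\int_{B_r}|g|^2&\le K\int\omega|g|^2\,b\cdot\nabla\phi=-K\int\phi\,\divg(\omega|g|^2b)\\
&\le Kr\delta_0\int_B\big(|g|^2+|\A\nabla g|^2\big).
\end{align*}
By (\ref{wt}) with $s=\delta_0$, the last integral is at most $K\delta_0$. This proves (\ref{morrey}).

We conclude by the argument of Hedberg and Adams \cite{He,Ad}. Let $\mathcal M$ be the maximal function of $|\nabla g|$, extended by zero outside $\Omega$. For almost every $\xi^0$, the value $g(\xi^0)$ differs from the mean of $g$ over the convex set $B_r$ by at most $Kr\mathcal M(\xi^0)$. By (\ref{morrey}), this mean is at most $K/r$. The choice $r=(16+\mathcal M(\xi^0))^{-1/2}$ gives $|g|^4\le K(1+\mathcal M^2)$. Since $\|\mathcal M\|_{L^2}\le K\|\nabla g\|_{L^2}$, we obtain (\ref{key}).

\medskip\noindent{\bf 5. Convergence and dependence on the data}

By (\ref{en}) and the Lipschitz continuity of $P$,
$$\|(w^{i+1}-w^i)(t)\|_{L^2}^2\le K\int_0^t\|w^i-w^{i-1}\|_{L^2}^2\,ds.$$
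So the iterates converge in $C([0,T];L^2)$. The limit inherits the bound in $X_m$ and solves (\ref{model}), and $T$ was arbitrary. Finally, $\tn{\cdot}_m$ is an algebra norm up to a constant, because $m\ge2$ and $d\le3$. Two solutions therefore satisfy $\tn{f(w)-f(\tilde w)}_m\le K\tn{w-\tilde w}_m$. The recursion for the $w_j$ bounds $\tn{f(w)-f(\tilde w)}_{m-1}$ at $t=0$ by $K\|u_0-\tilde u_0\|_{H^m}$. Now (\ref{est}) and Gronwall's inequality give $N_m(w-\tilde w)\le K\|u_0-\tilde u_0\|_{H^m}$. \hfill$\Box$

\medskip
Neither condition in (\ref{hyp}) can be omitted. In the following examples $d=2$ and $u_0=0$, and $\beta$ is a smooth function which is zero on $(-\infty,0]$ and positive on $(0,\infty)$.

First take $\C={\rm diag}\,(0,\sin^2\pi\xi_1+\xi_2^2)$ and $P=\beta(t)$. The data are compatible to all orders, and $C_{22}$ vanishes only at the origin. A $C^2$ solution would have $w_{tt}=Lw=0$ at that point, forcing $P=0$. Hence there is no such solution on any time interval.

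Next take $P=0$ and $\C={\rm diag}\,(0,(1+\xi_2)^p)$, where $p=4k/(2k-1)$ and $k$ is a positive integer. In the variable $r=(2k-1)(1+\xi_2)^{-1/(2k-1)}$ we have $L=\partial_r^2-2kr^{-1}\partial_r$. The function $\phi=(r^{-1}\partial_r)^k\big(\beta(t-r)/r\big)$ solves the radial wave equation in dimension $2k+3$, and it follows that $w=r^{2k+1}\phi$ solves $w_{tt}=Lw$. For $t\le1$, this is a smooth, bounded, nonzero solution with zero initial and boundary data. Since $p\to2$ as $k\to\infty$, the exponent in (\ref{hyp}) is optimal.

\section{Lifespan and regularity in Eulerian coordinates}

To reconstruct $y$, we need some uniformity at infinity. In accordance with (\ref{hat}), we use the variables $\zeta=(\xi',z)$, $z=\log(1+\xi_d)$, and $(x,\sigma)$, $\sigma=\log(1+y)$. We write $D=(D_1,\dots,D_d)$ for the gradient in $\zeta$. Let $\cB$ be the space of smooth functions which are bounded together with all their derivatives in these variables and in $t\in[0,T]$. Let $\|g\|_{\cH^m}$ be the supremum over $a\ge0$ of the $H^m$ norms on $\TT^n\times(a,a+1)$, again in the logarithmic variables.

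We call the data {\it admissible} if $u_0,\hat\C\in\cB$, if $C_{dd}>0$ on $\Gamma$, and if they are compatible to all orders. A solution of (\ref{bl}) is {\it regular} if $u$, $v/(1+y)$ and $\hat\SS$ belong to $\cB$. In the new variables, the wave equation reads
\begin{equation}\label{logeq}
x_{tt}=\sum_{i,j}D_i(\hat C_{ij}D_jx)+\sum_j\hat C_{dj}D_jx-P(x,t).
\end{equation}

\noindent{\bf Lemma 3.} For admissible data, $w\in\cB$ for every $T$, and $w$ depends continuously on $u_0$ in $\cB$. For $m\ge2$, the norms $\|w\|_{\cH^m}$ and $\|w_t\|_{\cH^m}$ are bounded on $[0,T]$ in terms of $\|u_0\|_{\cH^m}$, $\C$ and $P$. If $\hat\C$ is uniformly positive definite, so is $\|w\|_{\cH^{m+1}}$.

\medskip\noindent{\bf Proof:} By (\ref{cone}), the solution for $|z-z_0|\le1$, $t\le T$ is determined by the data in $|z-z_0|<a=2+K_0T$. For $z_0\le a+3$ we apply Theorem 2. Otherwise we translate $z_0$ to $a+3$, which preserves the form of (\ref{logeq}). We then multiply $\C$, $u_0$ and the right side of (\ref{wave}) by a cutoff which equals one for $|z-z_0|\le a$ and vanishes for $|z-z_0|\ge a+1$. Finally, we add to $C_{dd}$ a fixed nonnegative function, positive on $\Gamma$ and supported in $z<1$. This yields a compatible problem (\ref{model}) whose bounds do not depend on the original $z_0$. The assertions follow from the bounds and the Lipschitz estimate for that problem, and from Sobolev embedding. \hfill$\Box$

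\medskip
The matrix $Dx$ has $n$ rows and $d$ columns. We define
$$\mu(t)=\inf_\Omega\det\big(Dx\,Dx^T\big),\qquad T^*=\inf\{t>0:\mu(t)=0\}.$$
By Lemma 3, $\mu$ is continuous. Since $\mu(0)=1$, we have $0<T^*\le\infty$.

\medskip\noindent{\bf Theorem 3.} Let the data be admissible. Then (\ref{bl}) has a regular solution on $[0,T]$ if and only if $T<T^*$. This solution is unique and depends continuously on $u_0$. If $T^*<\infty$, then
\begin{equation}\label{bkm}
\int_0^{T^*}\|{\rm div}_x\,u(t)\|_{L^\infty}\,dt=\infty,
\end{equation}
whereas $u$, the stresses $S_{ij}$ with $i,j<d$, and all their $y$-derivatives remain bounded. If $Dx(\zeta^*,T^*)$ has rank less than $n$, then $y(\zeta^*,t)\to\infty$ as $t\to T^*$.

\medskip
The idea, which goes back to \cite{DS,DC}, is to obtain $y$ by integrating along the level curves of $x$. We must make sure that every level curve joins the wall to infinity. For this purpose we straighten all of them by a flow, as in the proof of Ehresmann's fibration theorem.

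\medskip\noindent{\bf Proof:}

\noindent{\bf 1. Existence}

Let $T<T^*$. The vector field $-Dx^T(Dx\,Dx^T)^{-1}x_t$ belongs to $\cB$ and vanishes on $\Gamma$. Its flow $\zeta=G(\eta,t)$ consists of diffeomorphisms of $\overline\Omega$ which fix $\Gamma$, and $G^{\pm1}-{\rm id}\in\cB$. The time derivative of $x(G(\eta,t),t)$ is zero, so $x\circ G=\eta'$. The volume element $d\xi=e^zd\zeta$ becomes $J\,d\eta$, where
$$J=e^{G_d}\det DG=e^{\eta_d}\hat J,\qquad \hat J,\ 1/\hat J\in\cB.$$
We define $y$ by
\begin{equation}\label{ydef}
y\circ G=Y,\qquad Y(\eta,t)=\int_0^{\eta_d}J(\eta',s,t)\,ds.
\end{equation}
The map $\eta\mapsto(\eta',Y)$ is a diffeomorphism of $\overline\Omega$ with Jacobian $J$. Hence $\xi\mapsto(x,y)$ is a volume preserving diffeomorphism, and it is the identity on $\Gamma$ and at $t=0$. By Lemma 1, it gives a solution of (\ref{bl}). Furthermore,
\begin{equation}\label{conv}
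e^{-\eta_d}(1+Y)=e^{-\eta_d}+\int_0^{\eta_d}e^{s-\eta_d}\hat J(\eta',s,t)\,ds
\end{equation}
lies in $\cB$ and has a positive lower bound. Thus the map $\Phi:\zeta\mapsto(x,\sigma)$ satisfies $\Phi-{\rm id}\in\cB$. Since $\det D\Phi=e^{z-\sigma}$ is bounded below, also $\Phi^{-1}-{\rm id}\in\cB$. The solution is regular, because
$$\big(u,\ v/(1+y),\ \hat\SS\big)=\big(x_t,\ \sigma_t,\ D\Phi\,\hat\C\,D\Phi^T\big)\circ\Phi^{-1}.$$
Each operation in this construction is continuous in the topology of $\cB$, so continuous dependence follows from Lemma 3.

\medskip\noindent{\bf 2. Uniqueness and maximality}

A regular solution on $[0,T]$ has a flow $\Phi$ with $\Phi^{\pm1}-{\rm id}\in\cB$. By Lemma 1, its component $x$ is the solution given by Theorem 2. The rows of $Dx$ are rows of $D\Phi$, which has a bounded inverse. Hence $\mu>0$ on $[0,T]$, that is, $T<T^*$. For any diffeomorphism $G$ fixing $\Gamma$ with $x\circ G=\eta'$, conservation of volume forces $\partial_d(y\circ G)=J$. So $y$ is given by (\ref{ydef}).

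\medskip\noindent{\bf 3. Breakdown}

Let $T^*<\infty$. Define the vector $V$ by requiring that $V\cdot b$ be the determinant of $Dx$ with the row $b$ appended. Then $|V|^2=\det(Dx\,Dx^T)$, and Lemma 3 shows that $V\in\cB$ on the closed interval $[0,T^*]$. By Cramer's rule,
\begin{equation}\label{cramer}
\partial_\sigma=e^{\sigma-z}\,V\cdot D,\qquad \partial_y=e^{-z}\,V\cdot D.
\end{equation}
As functions of $\zeta$, both $u=x_t$ and $(S_{ij})_{i,j<d}=Dx\,\hat\C\,Dx^T$ belong to $\cB$ on $[0,T^*]$. By (\ref{cramer}), so do all their $y$-derivatives.

Suppose that the integral in (\ref{bkm}) has a finite value $I$. Since $|v|\le y\|{\rm div}_x\,u\|_{L^\infty}$, we have $|\sigma-z|\le I$ for all $t<T^*$. Fix such a $t$ and a point $\zeta^0$, and put $\gamma(s)=\Phi^{-1}(\Phi(\zeta^0)+se_d)$. Then $|\gamma'|\le e^I|V(\gamma)|$. As $V$ is Lipschitz, it follows that $|\gamma'(s)|\le e^{I+Ks}|V(\zeta^0)|$. On the other hand, the $z$-coordinate of $\gamma$ increases by at least one on the interval $0\le s\le2I+1$. Therefore $|V(\zeta^0,t)|\ge1/K$, with $K$ independent of $\zeta^0$ and $t$. This contradicts $\mu(T^*)=0$.

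Finally, let $V(\zeta^*,T^*)=0$. Then $\zeta^*\notin\Gamma$, because $\nabla'x=\I$ on $\Gamma$. By (\ref{cramer}), $y(\zeta^*,t)$ is the time which the backward trajectory of $e^{-z}V(\cdot,t)$ needs to get from $\zeta^*$ to $\Gamma$. These fields are uniformly Lipschitz and tend to zero at $\zeta^*$. Hence this time tends to infinity. \hfill$\Box$

\medskip
No condition at $y=\infty$ was imposed, and matching comes out as a consequence. Suppose that $u_0\to u^\infty(\xi')$ and $\hat\C\to\hat\C^\infty(\xi')$ as $z\to\infty$. By Lemma 3, the translates $x(\xi',z+a,t)$ converge along subsequences as $a\to\infty$, locally with all derivatives. The limits solve (\ref{logeq}) on $\TT^n\times\mathbb R$, with coefficients and data independent of $z$. By (\ref{cone}), the limit $x^\infty$ is unique, hence independent of $z$, and
$$x^\infty_{tt}=\sum_{i,j<d}\partial_i(\hat C^\infty_{ij}\partial_jx^\infty)+\sum_{j<d}\hat C_{dj}^\infty\partial_jx^\infty-P(x^\infty,t).$$
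This is the tangential momentum equation of the outer flow on the wall. The second sum accounts for the normal derivative of the outer shear stress, and it vanishes under the assumptions of \cite{RW}. For $t<T^*$, the map $x^\infty(\cdot,t)$ is a local diffeomorphism of $\TT^n$ homotopic to the identity, hence a diffeomorphism. Thus $u\to x_t^\infty\circ(x^\infty)^{-1}$ as $y\to\infty$.

The lifespan can be infinite. If $\C=\I$, $P=0$ and $u_0\in C_c^\infty(\Omega)$, then odd reflection and conservation of energy give $\|\nabla w\|_{L^\infty}\le K\|u_0\|_{H^2}$ for all time. For small $u_0$, therefore, $\mu\ge\inf(\det\nabla'x)^2$ stays positive. For large velocities, however, elasticity cannot prevent separation.

\medskip\noindent{\bf Theorem 4.} There is a $\phi\in C_c^\infty(\Omega;\mathbb R^n)$ with the following property. For any admissible $u_0$, $\C$, $P$ and all sufficiently large $\lambda$, the solution with initial velocity $u_0+\lambda\phi$ has $T^*\le1/\lambda$.

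\medskip\noindent{\bf Proof:} Take a small ball $B$ with $\overline B\subset\Omega$. Choose $\phi\in C_c^\infty(B)$ so that $\xi_1+\phi_1$ is larger at the center than anywhere on $\partial B$. The new data are admissible. In the time variable $s=\lambda t$,
$$w_{ss}=\lambda^{-2}\big(Lw+(\divg\C)'-P(\xi'+w,s/\lambda)\big),\qquad w_s|_{s=0}=\phi+u_0/\lambda.$$
The speed of propagation is now $K_0/\lambda$. As in Lemma 3, we cut off to a slab which contains $\overline B$ in its interior and stays away from $\Gamma$, and we add a fixed normal stress near $\Gamma$. The resulting problems (\ref{model}) have uniformly bounded data. So $w$ is bounded in $H^4(B)$ for $0\le s\le1$, uniformly for large $\lambda$. It follows that $w_{ss}=O(\lambda^{-2})$ uniformly in $B$, and $w=\phi+O(1/\lambda)$ at $s=1$. For large $\lambda$, the function $x_1(\cdot,1/\lambda)$ therefore has a local maximum inside $B$. The first row of $Dx$ vanishes there, so $\mu(1/\lambda)=0$. \hfill$\Box$

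\medskip
It remains to determine how much regularity is lost in the return to Eulerian coordinates.

\medskip\noindent{\bf Theorem 5.} Let $m\ge4$ and $R>0$, and fix $\C$ and $P$. There are $T_0>0$ and $K$ such that all admissible data with $\|u_0\|_{\cH^m}\le R$ have $T^*>T_0$ and
\begin{equation}\label{loss}
\|u(t)\|_{\cH^{m-1}}\le K,\qquad 0\le t\le T_0.
\end{equation}
If $\hat\C$ is uniformly positive definite, then (\ref{loss}) holds with $m$ in place of $m-1$. For $\C=e_d\otimes e_d$ and $P=0$, it fails if $m-1$ is replaced by any larger real number, however small $T_0$ is.

\medskip\noindent{\bf Proof:}

\noindent{\bf 1. Upper bound}

By Lemma 3, $|Dw|\le Kt$. Hence $|Dw|\le1/2$ up to a time $T_0$ which depends only on $R$, $\C$ and $P$. Then $T^*>T_0$, and in (\ref{ydef}) we may take for $G$ the inverse of $\zeta\mapsto(x,z)$.

We use the following standard consequence of the chain rule and the Sobolev product estimates (compare \cite{IKT}). Let $k>d/2+1$ be an integer, and let $\Psi$ be a diffeomorphism with $\Psi-{\rm id}$ bounded in $\cH^k$ and with Jacobian bounded below. Then $\Psi^{-1}-{\rm id}$ is bounded in $\cH^k$, and composition with $\Psi$ is bounded on $\cH^k$.

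Thus $G-{\rm id}$ is bounded in $\cH^m$, and $\hat J=\det DG$ is bounded in $\cH^{m-1}$. The integral operator in (\ref{conv}) is bounded on $\cH^{m-1}$, since its kernel decays exponentially. Consequently $\Phi^{\pm1}-{\rm id}$ and $u=x_t\circ\Phi^{-1}$ are bounded in $\cH^{m-1}$. If $\hat\C$ is uniformly positive definite, Lemma 3 gives one more derivative of $w$, hence of $G$ and $\Phi$. As $x_t$ is bounded in $\cH^m$, so is $u$.

\medskip\noindent{\bf 2. Example}

It suffices to consider $d=2$. Choose $a\in C_c^\infty(1,2)$ with $\int a=1$, and $U\in C_c^\infty(3,8)$ with $U(s)=s$ on $[4,7]$. For large $k\in2\pi\mathbb N$, let
$$u_0=U(\xi_2)+k^{-m}a(\xi_2)\sin k\xi_1.$$
These data are admissible and bounded in $\cH^m$. For $0<t\le1/4$, d'Alembert's formula gives
$$x=\xi_1+{1\over2}\int_{\xi_2-t}^{\xi_2+t}U(s)\,ds+k^{-m}b(\xi_2,t)\sin k\xi_1,$$
where $b$ is supported in $\xi_2<9/4$ and $\int b\,d\xi_2=t$. Hence $\partial_1x=1+k^{1-m}b\cos k\xi_1>0$, and $T^*>1/4$. On the support of $b$, the term with $U$ vanishes and $k\xi_1=kx+O(k^{1-m})$. Along a level curve of $x$ we have $dy=d\xi_2/\partial_1x$, and so
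$$y=\xi_2-tk^{1-m}\cos kx+O(k^{2-2m})\qquad\hbox{for }\xi_2\ge9/4.$$
For $17/4\le\xi_2\le27/4$ we have $x_t=\xi_2$. Therefore
$$u(x,y,t)=y+tk^{1-m}\cos kx+O(k^{2-2m})\qquad\hbox{for }5\le y\le6.$$
The Fourier coefficient at frequency $k$ shows that the $H^s$ norm of $u(t)$ on this strip is at least $tk^{s+1-m}/K$ for large $k$. It is unbounded if $s>m-1$. The same holds after multiplying $u_0$ by any positive constant and adjusting the formulas accordingly, so the size of $R$ plays no role. \hfill$\Box$

\end{document}
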